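# A short proof that INAR(∞) processes converge to the Hawkes process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirchner's theorem says that the stationary INAR(∞) process obtained by sampling a Hawkes kernel on a grid converges weakly to the stationary Hawkes process as the mesh tends to zero. We prove this directly from the definitions. We average the solution of the Hawkes Laplace equation over grid cells and insert it into a telescoping sum for the time series. This gives an explicit error bound, which tends to zero by Scheffé's lemma. Only first moments are used.

The original argument tacitly assumes that the Riemann sums of the kernel converge to its integral. We show that this condition is necessary and sufficient, and that it does not follow from the printed hypotheses. Our proof therefore covers every case in which the printed statement is true.

## 1. The theorem and its background

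### 1.1 The two processes

Let $\eta>0$. Let $h:\mathbb R\to[0,\infty)$ be a Borel function that vanishes on $(-\infty,0]$, with $K:=\int h<1$. We write $\|\cdot\|$ for the $L^1(\mathbb R)$ norm and $Nf=\int f\,dN$.

The **Hawkes process** $N$ is the stationary simple point process on $\mathbb R$ with finite mean intensity and conditional intensity
$$\lambda(t)=\eta+\int h(t-s)\,N(ds).$$
It exists by [5]. Having conditional intensity $\lambda$ means that
$$\mathbb E\int H(t)\,N(dt)=\mathbb E\int H(t)\lambda(t)\,dt\qquad\text{for all predictable }H\ge0. \tag{1}$$
Kirchner [9] writes (1) for $H=1_A1_{(a,b]}$, with $A$ in the history up to time $a$. The two forms are equivalent by the monotone class theorem.

For $\Delta>0$ put
$$\alpha_k=\Delta h(k\Delta)\quad(k\ge1),\qquad K_\Delta=\sum_{k\ge1}\alpha_k,$$
and suppose that $K_\Delta<1$. Take independent variables $\varepsilon_n\sim\mathrm{Pois}(\Delta\eta)$ and $\xi^{(n,k)}_l\sim\mathrm{Pois}(\alpha_k)$. The **INAR(∞) process** is the stationary solution of
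$$X_n=\varepsilon_n+\sum_{k\ge1}\sum_{l=1}^{X_{n-k}}\xi^{(n,k)}_l,\qquad n\in\mathbb Z, \tag{2}$$
with mean $\mu=\Delta\eta/(1-K_\Delta)$. The associated point process is $N^\Delta=\sum_nX_n\delta_{n\Delta}$.

For completeness, here is its construction. Let $\mathcal F_n$ be generated by the $\varepsilon_j$ and $\xi_l^{(j,k)}$ with $j\le n$. Iterate the right side of (2), starting from zero. The iterates are stationary, adapted and increasing, and their means satisfy $\mu_{i+1}=\Delta\eta+K_\Delta\mu_i$. Their limit solves (2) and has mean $\mu$. It lies below every other solution, so it is the only solution with this mean.

Sums of independent Poisson variables are Poisson. Hence
$$X_n\mid\mathcal F_{n-1}\sim\mathrm{Pois}(\Lambda_n),\qquad \Lambda_n=\Delta\eta+\sum_{k\ge1}\alpha_kX_{n-k},\qquad \mathbb E\Lambda_n=\mathbb EX_n=\mu. \tag{3}$$
This is all we shall use about $X$.

### 1.2 Statement

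We write $\Rightarrow$ for weak convergence of point processes with respect to the vague topology.

**Theorem.** *Suppose that $h$ is continuous almost everywhere. Let $\Delta\to0$ along any sequence for which $K_\Delta<1$. Then*
$$N^\Delta\Rightarrow N\qquad\text{if and only if}\qquad K_\Delta\to K.$$

The "if" part is the main theorem of [9], which is Theorem 3 in the arXiv version. All our references to [9] are to that version.

The theorem is printed there for piecewise continuous $h$, without the condition $K_\Delta\to K$. Lemma 1 of [9] asserts that $K_\Delta\le\tilde K<1$ for small $\Delta$. The proof of the theorem also bounds the contribution of the remote past uniformly in $\Delta$, and that step uses
$$\lim_{M\to\infty}\ \limsup_{\Delta\to0}\ \Delta\sum_{k\Delta>M}h(k\Delta)=0.$$
For piecewise continuous $h$, Riemann sums converge on bounded intervals, so this is exactly the condition $K_\Delta\to K$.

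No proof can avoid the condition. Section 3 gives a uniformly continuous kernel with $K_\Delta\le5/6$ for all $\Delta\le1$ for which convergence fails.

The condition does hold for the usual kernels. Throughout the paper, let
$$\bar t=\Delta\lceil t/\Delta\rceil,\qquad I_n=((n-1)\Delta,n\Delta].$$
Then $K_\Delta=\int h(\bar t)\,dt$. By dominated convergence, $K_\Delta\to K$ whenever $h$ is continuous almost everywhere and has a nonincreasing integrable majorant on $(0,\infty)$. This includes piecewise continuous kernels of compact support, exponential and power-law kernels, and decreasing kernels that are unbounded at zero.

### 1.3 Previous work

To my knowledge, Kirchner's is the only previous proof for the stationary processes on the whole line. It proceeds as follows.

1. It derives autoregressive and moving-average representations of $X$, the latter by Wiener's lemma.
2. It deduces covariance bounds and uniform integrability.
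3. It proves tightness and extracts subsequential limits.
4. It passes to the limit in a discrete version of (1), using continuous-mapping and truncation arguments.
5. It identifies the limit by the uniqueness theorem for Hawkes processes.

Kirchner mentions Laplace functionals as an alternative. He derives a discrete fixed-point equation for them from a branching representation, but does not prove convergence that way.

Later work treats related problems.

- Huang and Khabou [7] prove convergence for exponential and Erlang kernels, where the models are Markovian.
- Khabou and Coutin [8] use the Poisson embedding of [3] to obtain pathwise error bounds, including for nonlinear and marked models. They work on a bounded interval with empty initial history, so the infinite past does not enter.
- Abi Jaber, Attal and Sotnikov [1] prove convergence of a different scheme by tightness and identification of the limit.
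- Uda and Koyama [12] compare the first two moments of stationary discrete and continuous models.

### 1.4 What is new

The proof in Section 2 replaces all five steps above with one inequality, (6). It needs no coupling or branching representation and does not truncate the past. Unlike the Laplace route suggested in [9], it never solves the discrete fixed-point equation, so it needs no stability analysis of that equation. The necessity statement and the counterexample in Section 3 also appear to be new.

Several ingredients are known. The formula in Lemma 1 is due to Hawkes and Oakes [5, Theorem 2]. We reprove it by the standard exponential-martingale method; compare [2, 4, 6]. Lemma 2 is the familiar backward conditioning for Poisson autoregressions (see, for example, [13, Section 4.1]), carried out with an arbitrary trial sequence in place of the exact solution. Telescoping along the solution of the limiting equation is the classical approach to weak errors of discretization schemes [11].

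Apart from basic measure theory and the contraction principle, we use two textbook facts.

- **Laplace criterion** [10, Proposition 3.19]. Point processes satisfy $N^\Delta\Rightarrow N$ if and only if $\mathbb Ee^{-N^\Delta f}\to\mathbb Ee^{-Nf}$ for every continuous $f\ge0$ with compact support.
- **Scheffé's lemma.** If nonnegative integrable functions converge almost everywhere to an integrable function, and their integrals converge to its integral, then they converge in $L^1$.

## 2. Proof of convergence

Fix a continuous $f\ge0$ with compact support. The two lemmas below perform the same calculation, first in continuous time and then in discrete time.

**Lemma 1.** *There is an integrable function $u\ge0$ such that*
$$u=1-e^{-g},\qquad\text{where}\quad g(t)=f(t)+\int h(r-t)u(r)\,dr. \tag{4}$$
*It satisfies $\mathbb Ee^{-Nf}=e^{-\eta\|u\|}$.*

*Proof.* The function $x\mapsto1-e^{-x}$ is 1-Lipschitz on $[0,\infty)$ and vanishes at $0$. So $u\mapsto1-e^{-g}$ is a contraction, with constant $K$, of the nonnegative functions in $L^1$. Let $u$ be its fixed point, modified on a null set so that (4) holds everywhere. Put
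$$S_t=\eta\|u\|+\int_{(-\infty,t]}g\,dN-\int_{-\infty}^tu(r)\lambda(r)\,dr.$$
Both integrals have finite mean even for $t=\infty$, because $g$ and $u$ are integrable. Inserting the definition of $\lambda$ and exchanging integrals gives
$$\int_{-\infty}^tu(r)\lambda(r)\,dr\le\eta\|u\|+\int_{(-\infty,t)}(g-f)\,dN,$$
with equality for $t=\infty$. Thus $S_t\ge0$, and $S$ runs from $S_{-\infty}=\eta\|u\|$ to $S_\infty=Nf$.

Between points of $N$, the function $e^{-S}$ is absolutely continuous with derivative $u\lambda e^{-S}$. At a point $t$ of $N$, it is multiplied by $e^{-g(t)}=1-u(t)$. Hence
$$e^{-Nf}-e^{-\eta\|u\|}=\int e^{-S_{t-}}u(t)\,\bigl(\lambda(t)\,dt-N(dt)\bigr).$$
The integrand is predictable and lies between $0$ and $u(t)$. By (1), the right side has mean zero. ∎

**Lemma 2.** *Let $(f_n)$ and $(u_n)$ be any nonnegative summable sequences on $\mathbb Z$, and put $g_n=f_n+\sum_{k\ge1}\alpha_ku_{n+k}$. Then there are numbers $c_n\in[0,\mu]$ such that*
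$$\mathbb Ee^{-\sum_nf_nX_n}-e^{-\Delta\eta\sum_nu_n}=\sum_nc_n\bigl(u_n-1+e^{-g_n}\bigr). \tag{5}$$

*Proof.* Put
$$S_n=\Delta\eta\sum_{j\in\mathbb Z}u_j+\sum_{j\le n}g_jX_j-\sum_{j\le n}u_j\Lambda_j.$$
The sums have finite mean even for $n=\infty$, because $(g_j)$ and $(u_j)$ are summable. Inserting the definition of $\Lambda_j$ and exchanging sums gives
$$\sum_{j\le n}u_j\Lambda_j\le\Delta\eta\sum_{j\in\mathbb Z}u_j+\sum_{j<n}(g_j-f_j)X_j,$$
with equality for $n=\infty$. Thus $S$ runs from $S_{-\infty}=\Delta\eta\sum u_j$ to $S_\infty=\sum f_jX_j$. The same inequality shows that the $\mathcal F_{n-1}$-measurable variable
$$R_n:=S_{n-1}-u_n\Lambda_n=S_n-g_nX_n$$
is nonnegative. In particular $S_n\ge0$.

The function $\varphi_n(x)=\mathbb Ee^{-R_n-x\Lambda_n}$ is therefore nonincreasing and $\mu$-Lipschitz on $[0,\infty)$. By the definition of $R_n$ and the conditional Poisson law (3),
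$$\mathbb Ee^{-S_{n-1}}=\varphi_n(u_n),\qquad \mathbb Ee^{-S_n}=\varphi_n(1-e^{-g_n}).$$
So $\mathbb Ee^{-S_n}-\mathbb Ee^{-S_{n-1}}=c_n(u_n-1+e^{-g_n})$ for some $c_n\in[0,\mu]$. Sum over $n$ and use bounded convergence. ∎

**Proof that $K_\Delta\to K$ implies $N^\Delta\Rightarrow N$.** Take $u$ and $g$ from Lemma 1, and apply Lemma 2 with
$$f_n=f(n\Delta),\qquad u_n=\frac1\Delta\int_{I_n}u.$$
Then $\Delta\sum u_n=\|u\|$, so the left side of (5) is exactly $\mathbb Ee^{-N^\Delta f}-\mathbb Ee^{-Nf}$. Also, $g_n$ is the value on $I_n$ of the step function
$$g_\Delta(t)=f(\bar t)+\int h(\bar r-\bar t)\,u(r)\,dr.$$
By (4),
$$\bigl|u_n-1+e^{-g_n}\bigr|=\frac1\Delta\left|\int_{I_n}\bigl(e^{-g_\Delta}-e^{-g}\bigr)\right|\le\frac1\Delta\int_{I_n}|g_\Delta-g|.$$
Summing over $n$ in (5), and using $\mu/\Delta=\eta/(1-K_\Delta)$, we obtain
$$\bigl|\mathbb Ee^{-N^\Delta f}-\mathbb Ee^{-Nf}\bigr|\le\frac{\eta}{1-K_\Delta}\left(\int|f(\bar t)-f(t)|\,dt+\iint\bigl|h(\bar r-\bar t)-h(r-t)\bigr|\,u(r)\,dt\,dr\right). \tag{6}$$

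The prefactor converges to $\eta/(1-K)$. The first integral tends to zero because $f$ is continuous with compact support.

For the second integral, $h(\bar r-\bar t)u(r)\to h(r-t)u(r)$ for almost every $(t,r)$, because $h$ is continuous almost everywhere. Integrating first in $t$ gives
$$\iint h(\bar r-\bar t)u(r)\,dt\,dr=K_\Delta\|u\|\longrightarrow K\|u\|=\iint h(r-t)u(r)\,dt\,dr.$$
By Scheffé's lemma, the second integral in (6) tends to zero. The Laplace criterion gives $N^\Delta\Rightarrow N$. ∎

This completes the proof of Kirchner's theorem. Nothing in the remaining sections is needed for it.

## 3. The condition $K_\Delta\to K$ cannot be removed

### 3.1 Necessity

Fatou's lemma applied to $h(\bar t)$ gives $\liminf K_\Delta\ge K$. Suppose that $K_\Delta\not\to K$. After passing to a subsequence, we have $K_\Delta\ge\kappa$ for some $\kappa\in(K,1)$. Choose $\rho\in(0,1)$ such that
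$$\frac{\rho}{1-\rho\kappa}>\frac1{1-K}.$$
Choose a nonzero continuous $f$ with compact support and $0\le f\le(1-\rho)(1-\kappa)$. Put $f_n=f(n\Delta)$.

Iteration from zero gives a nonnegative solution of the linear equation
$$u_n=\rho f_n+\frac{\rho\kappa}{K_\Delta}\sum_{k\ge1}\alpha_ku_{n+k}.$$
Summing geometric series shows that
$$\sum_nu_n=\frac{\rho}{1-\rho\kappa}\sum_nf_n,\qquad \sup_nu_n\le\frac{\rho\sup f}{1-\rho\kappa}\le1-\rho.$$
With $g_n$ as in Lemma 2, we have $u_n\le\rho g_n\le(1-u_n)g_n$. Hence
$$u_n\le\frac{g_n}{1+g_n}\le1-e^{-g_n}.$$
The right side of (5) is therefore nonpositive, and
$$\limsup\mathbb Ee^{-N^\Delta f}\le\exp\left(-\frac{\eta\rho\|f\|}{1-\rho\kappa}\right)<\exp\left(-\frac{\eta\|f\|}{1-K}\right).$$

On the other hand, the function $u$ of Lemma 1 satisfies $\|u\|\le\|g\|=\|f\|+K\|u\|$, so
$$\|u\|\le\frac{\|f\|}{1-K}. \tag{7}$$
Thus $\mathbb Ee^{-Nf}\ge\exp(-\eta\|f\|/(1-K))$, and $N^\Delta\not\Rightarrow N$. This proves the "only if" part of the Theorem. ∎

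### 3.2 A counterexample to the printed statement

**Proposition.** *There is a uniformly continuous kernel $h$, vanishing at infinity, such that*
$$K\le\tfrac1{12},\qquad K_\Delta\le\tfrac56\ \text{ for all }\Delta\in(0,1],\qquad K_{2^{-j}}\ge\tfrac16\ \text{ for all }j\ge1.$$

This kernel satisfies the hypotheses of [9, Theorem 3] and the conclusion of [9, Lemma 1]. Yet $N^\Delta\not\Rightarrow N$, by Section 3.1. The kernel $6h$ is a counterexample to [9, Lemma 1] itself.

*Proof.* For $j\ge1$, let $P_j$ be the set of the first $4^j$ primes, and put $w_j=4^{-j}/\max P_j$. For each $p\in P_j$, take the tent function of height $2^{-j}$ and half-width $w_j$ centred at $p2^{-j}$. These tents have disjoint supports in $(0,\infty)$. Let $h_j$ be their sum, and put $h=\frac16\sum_jh_j$. The series converges uniformly, so $h$ is uniformly continuous and vanishes at infinity.

Since $\int h_j=2^jw_j\le2^{-j}/2$, we have $K\le1/12$. Put $\sigma_j(\Delta)=\Delta\sum_kh_j(k\Delta)$. Then $\sigma_j(2^{-j})=1$, so $K_{2^{-j}}\ge1/6$.

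Now fix $\Delta\le1$. The base of each tent contains at most $1+2w_j/\Delta$ grid points, so
$$\sigma_j(\Delta)\le2^j(\Delta+2w_j)\le2^j\Delta+2^{-j}.$$

If $2^j\Delta\ge2$, we claim that $h_j$ is positive at no more than one grid point. Two such points cannot lie in the same tent, since $2w_j<\Delta$. Suppose that $k\Delta$ and $l\Delta$ lie in the tents of distinct primes $p$ and $q$. Then
$$|kq-lp|\,\Delta<(p+q)w_j\le2\cdot4^{-j}<\Delta.$$
So $kq=lp$, and $p$ divides $k$. This gives $k\Delta\ge2p2^{-j}$, which lies outside the tent of $p$, a contradiction. Hence $\sigma_j(\Delta)\le2^{-j}$ whenever $2^j\Delta\ge2$.

Combining the two bounds,
$$6K_\Delta\le\sum_{j:\,2^j\Delta<2}2^j\Delta+\sum_{j\ge1}2^{-j}\le4+1.\qquad∎$$

## 4. Three by-products

**A rate of convergence.** Suppose that $f$ and $h$ have finite total variations $V_f$ and $V_h$ on $\mathbb R$. Fix $r$. For $t\in I_n$, both $r-t$ and $\bar r-\bar t$ lie in $r-I_n$, and these intervals are disjoint for different $n$. Hence
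$$\int|h(\bar r-\bar t)-h(r-t)|\,dt\le\Delta V_h.$$
In particular $|K_\Delta-K|\le\Delta V_h$. Likewise $\int|f(\bar t)-f(t)|\,dt\le\Delta V_f$. By (6) and (7),
$$\bigl|\mathbb Ee^{-N^\Delta f}-\mathbb Ee^{-Nf}\bigr|\le\frac{\eta\Delta}{1-K_\Delta}\left(V_f+\frac{V_h\|f\|}{1-K}\right).$$

**Arbitrary integrable kernels.** Use the coefficients $\alpha_k=\int_{I_k}h$ instead of $\Delta h(k\Delta)$. Then $K_\Delta=K$. In Section 2, the value $h(\bar r-\bar t)$ is replaced by the average of $h$ over $(\bar r-\bar t-\Delta,\bar r-\bar t]$. This average tends to $h(r-t)$ whenever $r-t$ is a Lebesgue point of $h$. With these coefficients, the same proof therefore gives $N^\Delta\Rightarrow N$ for every kernel with $K<1$, with no continuity or tail assumption.

**Bernoulli thinning.** Kirchner [9, Section 3.4] argues heuristically that the limit is unchanged if the $\xi_l^{(n,k)}$ are Bernoulli$(\alpha_k)$. We prove this for almost everywhere continuous $h$ with $K_\Delta\to K$.

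The construction of $X$ and its mean are unchanged. With $w=1-e^{-g_n}$, we now have
$$\mathbb E\bigl[e^{-g_nX_n}\mid\mathcal F_{n-1}\bigr]=e^{-\Delta\eta w}\prod_{k\ge1}(1-\alpha_kw)^{X_{n-k}}.$$
All factors lie in $[0,1]$, we have $|1-x-e^{-x}|\le x^2$ for $x\ge0$, and $w^2\le g_n$. So this expression differs from $e^{-w\Lambda_n}$ by at most $g_n\sum_k\alpha_k^2X_{n-k}$. Carrying this error through the telescoping sum adds to the right side of (6) at most
$$\mu\sum_ng_n\sum_k\alpha_k^2\le\frac{\eta\,\|g_\Delta\|}{1-K_\Delta}\,\sup_k\alpha_k.$$
Here $\|g_\Delta\|\to\|g\|$, and
$$\sup_k\alpha_k\le\sup_k\int_{I_k}h+\int|h(\bar t)-h(t)|\,dt\longrightarrow0$$
by absolute continuity of the integral and Scheffé's lemma. So $N^\Delta\Rightarrow N$ in this case too.
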